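# Multipartite Quantum Secret Sharing beyond the Repeaterless Bound using a Single Pair of Coherent Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a sequential quantum secret sharing scheme whose rate scales as the square root of the line transmittance $\eta$ for any number $N$ of receivers. Two laser pulses travel towards each other along one fiber, each party shifts the phase of the passing pulse, and a middle station makes the pulses interfere. We present the scheme for two receivers and then extend it to $N$. We prove composable security against general attacks in which the eavesdropper controls both lasers, the station and any $N-1$ receivers. On a pure-loss line the asymptotic rate approaches $0.0714\sqrt\eta$ bits per pulse pair at high loss, whatever the number and positions of the receivers. This equals the rate of two-party phase-matching key distribution with trusted sources, and it exceeds the repeaterless bound beyond 27 dB.

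## I. INTRODUCTION

Quantum key distribution (QKD) gives a secret key to two parties who trust each other. Quantum secret sharing (QSS), introduced by Hillery, Bužek and Berthiaume [1], splits a sender's key among $N$ receivers so that only all of them together can recover it. Its security must therefore hold against the receivers as well as against an outsider.

Protocols based on multipartite entanglement now have composable proofs against dishonest receivers [2,3], and one has been demonstrated [4]. They need a quantum signal to reach every party at once, which becomes difficult as $N$ and the loss grow.

Sequential protocols instead hand one signal from party to party. Schmid et al. used a single qubit [5]. Choi, Park, Kim and Kim proposed a multiphoton coherent pulse [6] and examined the photon number splitting (PNS) and impersonation attacks. They gave no general proof or rate, and their scheme is open to a Trojan horse attack (Sec. III). Grice and Qi gave a continuous-variable version [7]. Grilo, Hanouz and Marin proved composable security for a line of qubit rotators [8]. Their proof assumes that only single qubits enter an honest laboratory, and it needs a broadcast primitive that they build, in general, from commitments. In all these schemes the light crosses the whole line, so the rate is at most linear in $\eta$. Even two parties cannot exceed the repeaterless bound $-\log_2(1-\eta)$ over such a line [9].

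Twin-field QKD reaches the scaling $\sqrt\eta$ with an untrusted middle station [10–13]. It has been adapted to QSS with two receivers [14–16], and Ref. [15] names the extension to more users as an open challenge. Other multiparty schemes with improved loss scaling use a separate channel from each user to a central node [17,18]. Running twin-field QKD with each receiver in turn divides the rate by a factor of order $N$.

In this paper we give a sequential QSS protocol that has the full two-party twin-field rate for every $N$. To our knowledge it is the first sequential protocol proved to exceed the repeaterless bound for $N>2$. The difficulty is that a party in the middle of the line modulates light supplied by the adversary, so he cannot prepare trusted test states. We show that he can still estimate the photon-number parity of that light. He attenuates it, counts the removed photons, and extrapolates the result to transmittance $-1$.

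Several ingredients come from earlier work. The parity description of twin-field phase errors is from Refs. [13,19]. Testing the sender against each receiver separately follows Refs. [2,3], and the linear post-processing follows Ref. [8]. Monitoring an untrusted source goes back to Ref. [20]. The parity test and its analysis under adaptively injected light (Lemmas 1 and 2) are the new technical steps.

## II. PROTOCOL

The sender Alice and the receivers Rec-1 and Rec-2 sit on a fiber with a laser at each end. One possible order is

laser → [Rec-1] → [Rec-2] → station ← [Alice] ← laser.

The station combines the two pulses on a 50:50 beam splitter followed by two detectors. If every party applies a phase $0$ or $\pi$, the detector that clicks reveals only the sum of their bits modulo 2.

Each party has a box containing a phase modulator, a variable beam splitter and a photon-number-resolving counter of known efficiency $\xi\in[1/2,1]$. Fix an integer $d\ge1$ and a probability $0<p\le1/3$. For $k=0,\dots,d$ define

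$$t_k=\frac{1+\cos(k\pi/d)}2,\qquad c_k=\prod_{l\ne k}\frac{-1-t_l}{t_k-t_l},$$

and put

$$\Gamma=\sum_k|c_k|,\qquad \kappa=\frac{p}{(1-2p)\Gamma},\qquad \beta=p\,\xi^{d+1}.$$

The remaining parameters are the number $L$ of time slots, real numbers $0<\theta\le\beta/4$ and $0<\varepsilon<1$, and integers $s$, $w\le s/2$, $r_1$, $r_2$, $\ell$. Alice has index $0$ and Rec-$j$ has index $j$. We set $\sigma_j=+1$ if Rec-$j$ is on Alice's side of the station, and $\sigma_j=-1$ otherwise.

*Protocol.—* The steps are as follows.

**(p.1)** In each slot, each party independently chooses one of three settings.

- *Key*, with probability $1-2p$. He draws a uniform bit $x$ and applies the phase $\pi x$.
- *Test*, with probability $p$. He draws $k$ with probability $|c_k|/\Gamma$ and sets the transmittance to $t_k$. He applies a phase $\pm\pi/2$, with uniform sign, to the transmitted light and counts $m$ photons in the reflected light. He records $g=\operatorname{sgn}(c_k)(1-1/\xi)^m$, where $0^0=1$.
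- *Monitor*, with probability $p$. He sends the whole pulse to the counter and records $u=1$ if the count exceeds $d$.

In all other cases $g=0$ and $u=0$.

**(p.2)** After the last slot, the station announces the set $C$ of slots with exactly one click. For each it announces a bit $b$, which is $0$ for the constructive port.

**(p.3)** The parties then announce their settings and their values of $g$ and $u$, in any order. The bits $x$ stay secret.

**(p.4)** Let $S_j\subseteq C$ be the slots in which both Alice and Rec-$j$ chose *key*. Let $U_a$ be the sum of party $a$'s values of $u$ over all $L$ slots. For each $j$, Alice computes

$$G_j=\sum_{i\in C}g_{0,i}\,g_{j,i},\qquad \Delta_j=\frac{9L\theta}{\beta}+\frac{\ln(1/\varepsilon)+(U_0+U_j)\ln2}{\theta},$$

$$\widehat W_j=\frac{|S_j|}{2}-\frac{\sigma_jG_j-\Delta_j}{2\kappa^2}.\tag{1}$$

She aborts if some $\widehat W_j>w$ or if $|\bigcap_jS_j|<s$. Otherwise she announces the set $S$ of the first $s$ slots of $\bigcap_jS_j$. From now on $x_a$ and $b$ denote the $s$-bit strings on $S$.

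**(p.5)** (Error correction) Each receiver announces $H_1x_j$, where $H_1$ is a fixed $r_1\times s$ parity-check matrix. Alice thereby obtains the syndrome of $e=b\oplus x_0\oplus\bigoplus_jx_j$. She decodes it to an estimate $\hat e$ and sets $\tilde x_0=x_0\oplus b\oplus\hat e$.

**(p.6)** (Check of integrity) Alice announces a uniformly random binary $r_2\times s$ matrix $H_2$, and each receiver announces $H_2x_j$. She aborts unless these strings sum to $H_2\tilde x_0$.

**(p.7)** (Privacy amplification) Alice announces a uniformly random binary $\ell\times s$ matrix $H_3$. Her key is $K_0=H_3\tilde x_0$, and the share of Rec-$j$ is $K_j=H_3x_j$. To share an $\ell$-bit message, she publishes its one-time-pad encryption under $K_0$.

## III. SECURITY

*Honesty —* Suppose the receivers follow the protocol, while the light and the station behave arbitrarily. A nonzero string $\tilde x_0\oplus\bigoplus_jx_j$ passes (p.6) with probability $2^{-r_2}$. Hence

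$$\Pr\Big[\text{accept and }K_0\ne\bigoplus_jK_j\Big]\le2^{-r_2}.\tag{2}$$

*Security —* We make three assumptions. The classical channel is authenticated. An honest box admits one optical mode per slot, at fixed times, and acts on it as in (p.1). Its random choices are private and nothing else leaks from it.

The eavesdropper Eve controls everything else, including the lasers, the fiber, the station and the other receivers. She may inject states of any photon number, entangled with her memory and dependent on earlier outputs of the boxes.

Let $h$ be the binary entropy. Let $\rho_{K_0E}$ be the joint state of $K_0$ and Eve's system after $H_3$ is announced, multiplied by the probability of acceptance. Eve's system includes all public messages up to that point.

**Theorem 1.** *If Alice and at least one receiver are honest, then for every attack*

$$\tfrac12\big\|\rho_{K_0E}-2^{-\ell}I\otimes\rho_E\big\|_1\le2\sqrt\varepsilon+\tfrac12\,2^{-[s-sh(w/s)-r_1-r_2-\ell]/2}.\tag{3}$$

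Equations (2) and (3) are the standard composable correctness and secrecy conditions for QSS [2]. We prove the theorem in three steps. The first two deal with the features exploited by the PNS and impersonation attacks, but neither restricts Eve's strategy. Throughout, Rec-$j$ is an honest receiver.

*PNS attack —* Photons that Eve splits off reveal themselves through their effect on the photon-number parity. Let $\hat n$ be the photon number, and let $\Pi_\pm$ project onto even and odd $\hat n$. The key setting can be implemented with an ancilla qubit by the isometry

$$\frac1{\sqrt2}\sum_{x=0,1}|x\rangle\otimes(-1)^{x\hat n}=|+\rangle\otimes\Pi_++|-\rangle\otimes\Pi_-.$$

Measuring the ancilla in the basis $\{|x\rangle\}$ gives the real protocol. In the *virtual experiment*, Alice and Rec-$j$ measure it in the basis $\{|\pm\rangle\}$ and obtain the parity $z=\pm1$. Nothing that Eve sees up to (p.4) depends on this choice.

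A slot of $S_j$ is a *phase error* if $z_0z_j=-\sigma_j$. The number of phase errors is

$$W_j=\tfrac12\big(|S_j|-\sigma_jZ_j\big),\qquad Z_j=\sum_{i\in S_j}z_{0,i}\,z_{j,i}.$$

In the virtual experiment, one use of a box is a quantum instrument $\{\mathcal J_\omega\}$, where $\omega$ lists the setting and all results. For a bounded function $f(\omega)$ write $\mathcal J[f]=\sum_\omega f(\omega)\mathcal J_\omega$. Put $y=\kappa z$ in the key setting and $y=0$ otherwise. Let $\Lambda$ project onto $\hat n\le d$.

**Lemma 1.** *We have $1\le\Gamma<6^d$ and $|y|,|g|\le1$. If $\rho=\Lambda\rho\Lambda$, then $\mathcal J[g](\rho)=\mathcal J[y](\rho)$.*

*Proof.* The $c_k$ are the Lagrange coefficients for evaluation at $t=-1$. Thus

$$\sum_kc_kP(t_k)=P(-1)\tag{4}$$

for every polynomial $P$ of degree at most $d$. Taking $P=1$ gives $\Gamma\ge1$, and hence $\kappa\le1$. Next take $P(t)=T_d(2t-1)$, with $T_d$ the Chebyshev polynomial. Since $P(t_k)=(-1)^k$ and $\operatorname{sgn}c_k=(-1)^{d+k}$, we get $\Gamma=T_d(3)\le(3+\sqrt8)^d<6^d$. The bound $|g|\le1$ follows from $\xi\ge1/2$.

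If $r$ photons are reflected in a test, the count $m$ is binomial. The mean of $(1-1/\xi)^m$ is then

$$[1-\xi+\xi(1-1/\xi)]^r=\delta_{r0}.$$

So only the branch with no reflected photon contributes to $\mathcal J[g]$. Its Kraus operator is $(\pm i\sqrt{t_k})^{\hat n}$. Averaging over the sign gives

$$\mathcal J[g](|n\rangle\langle n'|)=\frac p\Gamma\cos\frac{\pi(n-n')}2\sum_kc_k\,t_k^{(n+n')/2}\;|n\rangle\langle n'|.$$

This vanishes for odd $n-n'$. For even $n-n'$ and $n,n'\le d$, Eq. (4) shows that the coefficient is

$$\frac p\Gamma(-1)^{(n-n')/2}(-1)^{(n+n')/2}=\frac p\Gamma(-1)^n.$$

The map $\mathcal J[y](\rho)=(p/\Gamma)(\Pi_+\rho\Pi_+-\Pi_-\rho\Pi_-)$ has the same action in both cases. ∎

Lemma 1 is an identity between maps, so it preserves all correlations with the station's announcement. It combines heralded attenuation [21] with the idea of simulating a measurement by a signed mixture of other operations [22].

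*Impersonation attack —* In Ref. [6], Rec-2 rotates whatever light reaches him by $\phi_2+s_2$ on the way out and by $-\phi_2$ on the way back. A dishonest Rec-1 can hold the genuine pulse, read both angles with bright probes, and apply the rotations himself. He learns $s_2$, and hence the key, without causing errors. This is a Trojan horse attack of a known type [23].

Here Lemma 1 covers all substituted light with at most $d$ photons, and the monitor accounts for the rest. Eve may superpose these two cases and correlate different slots, so they cannot be separated by classical counting. We use an inequality between maps, in the spirit of the operator dominance method for trusted sources [19].

**Lemma 2.** *In the virtual experiment, for every attack and each fixed $\sigma\in\{\pm1\}$,*

$$\Pr\big[\sigma(G_j-\kappa^2Z_j)>\Delta_j\big]\le\varepsilon.$$

*Proof.* For maps on one box, write $\mathcal A\preceq\mathcal B$ if $\mathcal B-\mathcal A$ is completely positive (CP). For maps on two boxes, we require the difference to be a sum of tensor products of CP maps. If $\pm\mathcal A\preceq\mathcal A'$ and $\pm\mathcal B\preceq\mathcal B'$, then

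$$\pm\mathcal A\otimes\mathcal B\preceq\mathcal A'\otimes\mathcal B'.\tag{5}$$

Indeed, the difference is half of $(\mathcal A'-\mathcal A)\otimes(\mathcal B'\pm\mathcal B)+(\mathcal A'+\mathcal A)\otimes(\mathcal B'\mp\mathcal B)$.

(a) *One box.* Put $\delta=4\theta/\beta\le1$ and $\Lambda^\perp=I-\Lambda$. Write $\mathrm{Ad}_J(\rho)=J\rho J^\dagger$. Split each Kraus operator of the instrument as $J=J_0+J_1$, with $J_0=J\Lambda$ and $J_1=J\Lambda^\perp$. Expanding the CP maps $\mathrm{Ad}_{\sqrt\delta J_0\mp J_1/\sqrt\delta}$ gives

$$\pm(\mathrm{Ad}_J-\mathrm{Ad}_{J_0})\preceq\delta\,\mathrm{Ad}_{J_0}+(1+1/\delta)\,\mathrm{Ad}_{J_1}.$$

Let $\mathcal R=\mathcal J[y-g]$. By Lemma 1, $\mathcal R\circ\mathrm{Ad}_\Lambda=0$. Also $|y-g|\le1$, because $y$ and $g$ are never both nonzero. Summing over Kraus operators gives

$$\pm\mathcal R\preceq\mathcal N:=\mathcal J[1]\circ\Big(\delta\,\mathrm{Ad}_\Lambda+\frac2\delta\,\mathrm{Ad}_{\Lambda^\perp}\Big).$$

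Define $\mathcal M=\mathcal J[2^{-u}]$ and $\mathcal L=\mathcal M+\theta\mathcal N$. Since $y=g=0$ whenever $u=1$, we have $\pm\mathcal J[y]\preceq\mathcal M$ and $\pm\mathcal J[g]\preceq\mathcal M$.

An input with more than $d$ photons gives $u=1$ with probability at least $p\xi^{d+1}=\beta$. Hence, for $\rho\ge0$,

$$\operatorname{Tr}\mathcal L(\rho)\le(1+\theta\delta)\operatorname{Tr}\rho+\Big(\frac{2\theta}\delta-\frac\beta2\Big)\operatorname{Tr}\Lambda^\perp\rho=\Big(1+\frac{4\theta^2}\beta\Big)\operatorname{Tr}\rho.\tag{6}$$

The same bound holds when $\rho$ includes Eve's memory.

(b) *One slot.* Use primes for Rec-$j$, and put $f=gg'-yy'$. Then $|f|\le1$, and $f=0$ if $u=1$ or $u'=1$. For $c\in\{0,1\}$, the inequality $e^x\le1+x+x^2$ on $[-1,1]$ gives

$$2^{-u-u'}e^{c\theta\sigma f}\le(1+\theta^2)\,2^{-u-u'}+c\theta\sigma f.$$

Moreover,

$$\sum_{\omega,\omega'}f\,\mathcal J_\omega\otimes\mathcal J_{\omega'}=-\mathcal R\otimes\mathcal J[y]-\mathcal J[g]\otimes\mathcal R.$$

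Applying Eq. (5) to both terms, we find

$$\begin{aligned}\mathcal W_c&:=\sum_{\omega,\omega'}2^{-u-u'}e^{c\theta\sigma f}\,\mathcal J_\omega\otimes\mathcal J_{\omega'}\\&\preceq(1+\theta^2)\,\mathcal M\otimes\mathcal M+\theta(\mathcal N\otimes\mathcal M+\mathcal M\otimes\mathcal N)\\&\preceq(1+\theta^2)\,\mathcal L\otimes\mathcal L.\end{aligned}\tag{7}$$

The last expression does not depend on $c$.

(c) *All slots.* Up to (p.2), an attack is a sequence of channels interleaved with the $2L$ uses of the two boxes. It ends with a measurement that yields $C$. Insert arbitrary maps in place of these uses, and let $\Phi_C$ be the trace of the final branch with outcome $C$. The functional $\Phi_C$ is linear in each inserted map and nonnegative when all of them are CP. We may therefore apply Eq. (7) one slot at a time.

Let $\chi_i=1$ for $i\in C$ and $\chi_i=0$ otherwise. Since $\sum_{i\in C}f_i=G_j-\kappa^2Z_j$,

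$$\begin{aligned}\mathbb E\big[2^{-U_0-U_j}e^{\theta\sigma(G_j-\kappa^2Z_j)}\big]&=\sum_C\Phi_C\Big(\bigotimes_i\mathcal W_{\chi_i}\Big)\\&\le(1+\theta^2)^L\sum_C\Phi_C\big(\mathcal L^{\otimes2L}\big)\\&\le(1+\theta^2)^L\Big(1+\frac{4\theta^2}\beta\Big)^{2L}\le e^{9L\theta^2/\beta}.\end{aligned}$$

For the last line, note that Eve's channels, and her measurement summed over $C$, preserve the trace. Each use of $\mathcal L$ obeys Eq. (6), and $\beta\le1$. Markov's inequality now proves the lemma. ∎

*General attack —* We can now prove Theorem 1. Taking $\sigma=\sigma_j$ in Lemma 2 gives $\Pr[W_j>\widehat W_j]\le\varepsilon$. Dishonest receivers can influence $S$ by lying in (p.3), but $S\subseteq S_j$ always holds. So the probability that (p.4) is passed while $S$ contains more than $w$ phase errors is at most $\varepsilon$.

Leave the ancillas of Alice and Rec-$j$ in $S$ unmeasured until (p.4) is passed. Project the resulting subnormalized state onto the subspace with at most $w$ phase errors. By the gentle measurement lemma, this changes the state by at most $\sqrt\varepsilon$ in trace distance. It therefore changes the left side of Eq. (3) by at most $2\sqrt\varepsilon$.

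In each slot of $S$ apply the CNOT $|x_0,x_j\rangle\mapsto|x_0,x_0\oplus x_j\rangle$. It turns the observable $z_0z_j$ into $z_0$. Alice's ancillas are then supported on $M\le2^{sh(w/s)}$ vectors $|v\rangle$ of the $\pm$ basis.

Give Eve the second register and a purification, so that the state is $\sum_v|v\rangle|\varphi_v\rangle$. When Alice measures and finds $x_0$, Eve holds the vector $2^{-s/2}\sum_v\pm|\varphi_v\rangle$. By the Cauchy–Schwarz inequality, the corresponding operator is at most $2^{-s}M\sum_v|\varphi_v\rangle\langle\varphi_v|$. Hence, as in Ref. [24],

$$H_{\min}(x_0|E)\ge s-sh(w/s),$$

even though Eve now knows $x_0\oplus x_j$.

Next give her $H_2$, $H_1x_0$ and $H_2x_0$. This lowers the min-entropy by at most $r_1+r_2$. She can now compute Rec-$j$'s announcements, the string $\hat e$ and Alice's decision in (p.6). Steps (p.5) and (p.6) thus amount to operations on her own system and do not lower the min-entropy further.

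The leftover hash lemma [25] states that, for a subnormalized state, two-universal hashing to $\ell$ bits gives a key within trace distance $\frac12 2^{-(H_{\min}-\ell)/2}$ of uniform. We apply it to $H_3x_0$. The key $K_0$ differs from $H_3x_0$ by $H_3(b\oplus\hat e)$, which Eve knows. This proves Eq. (3). ∎

## IV. GENERAL PROTOCOL

Now place Alice and $N$ receivers on the line, in any order and at any positions.

*General protocol.—* The $N+1$ parties proceed as follows.

**(F.0)** In each slot, each laser sends one pulse towards the station.

**(F.n)** Each party applies (p.1) to the pulse that passes through his box.

**(M)** The station makes the announcement (p.2).

**(B)** The parties perform (p.3)–(p.7) with $j=1,\dots,N$.

Section III treated every receiver other than Rec-$j$ as part of Eve. Equations (2) and (3) therefore hold unchanged for every $N$, against any coalition of $N-1$ receivers.

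*Rate —* Consider the following honest line. The lasers are phase-locked and emit coherent states of mean photon number $\mu$. Each arm is a pure-loss channel of transmittance $\tau=\sqrt\eta$, which includes the insertion loss of the boxes and the efficiency of the station's detectors. These are threshold detectors with dark count probability $q$. Put $\nu=2\mu\tau$, assume $1-2q>e^{-\nu}$, and define

$$Q=(1-q)\big[1-(1-2q)e^{-\nu}\big],\qquad e_b=\frac{q(1-q)e^{-\nu}}Q,$$

$$D=\frac{(1-2q)e^{-\nu}-e^{-2\nu}}{1-(1-2q)e^{-\nu}},\qquad e_p=\frac{1-e^{-4\mu(1-\tau)}D}2.$$

Note that $0<D\le1$.

**Theorem 2.** *For every $N$ and every placement of the parties, each positive rate $\ell/L$ below*

$$R=Q\,[1-h(e_b)-h(e_p)]\tag{8}$$

*is achievable. That is, the parameters can be chosen so that the bounds (2) and (3), and the abort probability on the honest line, are all exponentially small in $L$.*

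*Proof.* We first compute the statistics of a slot in which everyone chooses *key*. One port of the station receives a coherent state of mean photon number $\nu$, and the other receives vacuum. The no-click operator of a detector is $(1-q)|0\rangle\langle0|$. Exactly one click therefore occurs with probability $Q$, and it is in the wrong port with conditional probability $e_b$.

For the virtual parities, weighting the outcome by $z$ amounts to the map

$$|\alpha\rangle\langle\alpha|\mapsto\tfrac12\big(|{-\alpha}\rangle\langle\alpha|+|\alpha\rangle\langle-\alpha|\big).$$

The other parties' phase flips leave the right side invariant. A loss that removes $\lambda$ photons on average reduces its amplitude $\alpha$ and multiplies it by $e^{-2\lambda}$. Let $\mu_0,\mu_j\in[\mu\tau,\mu]$ be the mean photon numbers at the two boxes, and let $\chi$ indicate a single click. There are two cases.

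*Same arm.* The second box turns the off-diagonal operator back into an equal mixture of two coherent states. Hence

$$\mathbb E[z_0z_j\chi]=Q\,e^{-2|\mu_0-\mu_j|}.$$

*Opposite arms.* Behind the station's beam splitter, every term is $|{\mp\sqrt\nu}\rangle\langle\pm\sqrt\nu|$ in one port and vacuum in the other. Its trace against the single-click operator is

$$(1-q)\big[e^{-2\nu}-(1-q)e^{-\nu}\big]+q(1-q)e^{-\nu}=-QD.$$

Hence

$$\mathbb E[z_0z_j\chi]=-QD\,e^{-2(\mu_0-\mu\tau)-2(\mu_j-\mu\tau)}.$$

In both cases $\sigma_j\mathbb E[z_0z_j\chi]\ge QD\,e^{-4\mu(1-\tau)}$. So such a slot is a phase error with probability at most $Qe_p$, for every $j$.

We now choose the parameters. Fix a small $\gamma>0$ and take $p$ with $2(N+1)p\le\gamma$. Put $\pi_d=\mu^{d+1}/(d+1)!$. Since the factorial outgrows every exponential, we can fix $d$ such that

$$\pi_d\le1,\qquad 15\cdot36^d\,p^{-2}\sqrt{\pi_d}\le\gamma.$$

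Set

$$\theta=\frac{\beta\sqrt{\pi_d}}4,\quad\varepsilon=e^{-L\beta\pi_d},\quad s=\lfloor(Q-2\gamma)L\rfloor,\quad w=\lceil(Qe_p+3\gamma)L\rceil.$$

For small $\gamma$ and large $L$ we have $w\le s/2$, because $e_p<1/2$.

The light entering any box is a mixture of coherent states of mean photon number at most $\mu$. A Poisson variable of mean $\lambda$ exceeds $d$ with probability at most $\lambda^{d+1}/(d+1)!$. So $u=1$ has probability at most $\beta\pi_d$.

On the honest line the slots are independent, and some party departs from *key* with probability at most $\gamma$. By the Chernoff bound, except with exponentially small probability,

$$\Big|\bigcap_jS_j\Big|\ge s,\qquad U_0+U_j\le3L\beta\pi_d,\qquad W_j\le(Qe_p+2\gamma)L.$$

The second inequality gives

$$\Delta_j\le\Big(\frac94+4+12\ln2\Big)L\sqrt{\pi_d}\le15L\sqrt{\pi_d}.$$

Since $\kappa^{-2}\le36^d/p^2$, it follows that $\Delta_j/\kappa^2\le\gamma L$.

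Apply Lemma 2 to the honest line with $\sigma=-\sigma_j$. Except with probability $\varepsilon$, it gives $\widehat W_j\le W_j+\Delta_j/\kappa^2$, and hence $\widehat W_j\le w$. The variable $\widehat W_j$ has the same distribution in the real and virtual experiments. A union bound over $j$ shows that (p.4) aborts with exponentially small probability.

The bits of $e$ are independent, with error probability $e_b$. By the coding theorem for linear codes on the binary symmetric channel, some $H_1$ with $r_1=\lceil sh(e_b)+\gamma L\rceil$ corrects them except with exponentially small probability. Finally take

$$r_2=\lceil\gamma L\rceil,\qquad\ell=\lfloor s-sh(w/s)-r_1-r_2-\gamma L\rfloor.$$

Then the bounds (2) and (3) are exponentially small. Letting $L\to\infty$ and then $\gamma\to0$ gives $\ell/L\to R$. ∎

Without dark counts, Eq. (8) becomes

$$R=\big(1-e^{-2\mu\sqrt\eta}\big)\Big[1-h\Big(\frac{1-e^{-4\mu+2\mu\sqrt\eta}}2\Big)\Big].\tag{9}$$

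For $\mu=0.115$ the square bracket is at least $0.3104$, and $R/\sqrt\eta\to0.0714$ as $\eta\to0$. For all $\eta\le2\times10^{-3}$ the first factor is at least $0.2288\sqrt\eta$. In this range, for every $N$,

$$R\ge0.071\sqrt\eta>0.065\sqrt\eta\ge\frac{\eta}{(1-\eta)\ln2}\ge-\log_2(1-\eta).$$

At 60 dB the rate is about 49 times the repeaterless bound.

## V. DISCUSSION AND SUMMARY

The protocol improves on earlier QSS schemes in four respects.

(1) Its rate scales as $\sqrt\eta$ for every $N$, whereas the sequential schemes of Refs. [5–8] are at most linear in $\eta$. This exponent is optimal for a line with one station. If Alice is at one end and all receivers are at the other, QSS yields a key between the two ends. The rate of such a key is at most $-\log_2(1-\sqrt\eta)$, even with a quantum repeater in the middle [26].

(2) Additional receivers cost no asymptotic rate at fixed $\eta$. Equation (9) is the loss-only rate that Lin and Lütkenhaus obtained for two parties with trusted sources under collective attacks [12]. With the receivers near the far end, $N$ separate sessions of that protocol would give about $R/N$.

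(3) Neither the lasers nor the station is trusted, and no bound is assumed on the photon number entering a box. The parties need only four phase values and no quantum memory.

(4) The test for Rec-$j$ uses only his announcements, Alice's and the set $C$. The receivers therefore need no commitments and no prescribed speaking order.

The result also has limits. Theorem 1 is a finite-size statement, but $\Gamma$ grows exponentially with $d$. With our constants, the block lengths needed to approach Eq. (8) are far beyond any experiment, so Theorem 2 should be read as an asymptotic rate theorem. The boxes must be single-mode and calibrated, and their insertion losses lower $\eta$ as receivers are added. A dishonest receiver can still force an abort or spoil the reconstruction. Finding a test with small variance is the main open problem for an implementation.

In summary, one pair of coherent pulses per slot suffices to share a secret among any number of receivers at the two-party phase-matching rate, above the repeaterless bound at high loss. The secret is protected against general attacks by the lasers, the station and all but one of the receivers acting together.
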